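# Chaos in conserved highly nonlinear dynamics in 1D systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional front driven weakly away from equilibrium obeys a highly nonlinear equation. Without a conservation law, this equation has a Lyapunov functional. With one, its behavior has so far been inferred from its steady states. We prove that the conserved equation can be chaotic: for suitable smooth coefficients, it has an open set of solutions which oscillate forever, a time-periodic solution, and a topological horseshoe. We also justify the equation with an error bound, and show that the oscillations and the chaos persist in the driven front, for all times and for every sufficiently weak drive.

---

Near a long wavelength instability, the motion of a front can usually be reduced to a simple equation. When the instability is caused by a small force $f$ acting on a system at equilibrium, the slopes need not become small as $f\to0$. This was found for step meandering [1], and Pierre-Louis [2] showed by power counting that it is generic. He obtained two highly nonlinear equations. The non-conserved one has a Lyapunov functional. The conserved one reads, for the slope $m=\partial_xh$,

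$$\partial_tm=-\partial_{xx}\big[B(m)\,\partial_{xx}C(m)+A(m)\big],\qquad B>0,\quad C'>0. \tag{1}$$

It is variational in special cases, such as $C'=B$, and Ref. [2] turns to its steady states in order to describe the general case.

Politi and Misbah [3] related the phase stability of these steady states to the dependence of their wavelength on their amplitude. Three scenarios result: perpetual coarsening, interrupted coarsening, and growth at fixed wavelength [4]. Equation (1) is also the generalized Active Model B in one dimension with unit mobility [5,6]. There, a change of variable restores an equilibrium structure for the steady states, but not for the dynamics. Oscillations and chaos have been found when a second field is added [7], and a computer-assisted proof of chaos exists for the weakly nonlinear Kuramoto–Sivashinsky equation [8]. We know of no earlier oscillating solution of Eq. (1), rigorous or numerical.

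We show here that the two classes of Ref. [2] differ radically. Equation (1) can be chaotic, and in general it has no Lyapunov functional of any form. We also turn its formal derivation into an error estimate, which carries the chaos over to the driven front. All proofs are analytic.

Let us first specify the driven front. We take

$$\partial_th=\partial_x\Big[M\,\partial_x\frac{\delta\mathcal F}{\delta h}-fJ\Big],\qquad \mathcal F=\int\phi(\partial_xh)\,dx,$$

where $\phi$ is smooth with $\phi''>0$, and $M>0$ and $J$ are smooth functions of the first three derivatives of $h$. No symmetry is assumed. Measuring $x$ and $h$ in units of $f^{-1/2}$ and $t$ in units of $f^{-2}$, we obtain

$$\partial_tm=-\partial_{xx}\big[M(m,\sqrt f\,m_x,fm_{xx})\,\partial_{xx}\phi'(m)+J(m,\sqrt f\,m_x,fm_{xx})\big]. \tag{2}$$

At $f=0$ this is Eq. (1), with $A=J(m,0,0)$, $B=M(m,0,0)$ and $C=\phi'$. All slopes below are $2\ell$-periodic with zero mean, so that $m=Y_{xx}$ with $Y$ periodic.

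We use standard parabolic theory [9]. For a linear fourth-order parabolic equation with Hölder coefficients, the map from the solution $Y$ to its source and initial value is an isomorphism

- from $C^{4+\alpha,1+\alpha/4}$ onto $C^{\alpha,\alpha/4}\times C^{4+\alpha}$, and
- from $W^{4,1}_p$ onto $L^p\times W_p^{4-4/p}$.

We take $\alpha=1/4$ and $p=8$. Equation (1) is then locally well posed for $m\in W_8^{3/2}\subset C^1$. Its solutions are smooth for $t>0$, and can be continued while this norm stays bounded.

**Lemma 1.** *Consider a family of solutions of Eq. (1) on $[0,T]$ with $Y$ bounded in $C^{4+\alpha,1+\alpha/4}$. For small $f$, Eq. (2) has solutions on $[0,T]$ with the same initial data. They depend continuously on these data, and differ from the former by $O(\sqrt f)$ in $C^{2+\alpha}$, uniformly over the family.*

Indeed, Eq. (2) can be written $Y_t+[\cdots]=0$. The map $(Y,\sqrt f)\mapsto(Y_t+[\cdots],\,Y|_{t=0})$ is smooth between the above Hölder spaces. At $f=0$, its derivative in $Y$ is a parabolic problem with leading coefficient $BC'>0$, whose inverse is bounded uniformly over the family. The implicit function theorem gives the lemma.

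Our main result concerns infinite times.

**Theorem.** *There exist a period $2\ell$, smooth coefficients $A,B,C$ with $B>0$, $C'>0$ and $A'(0)>0$, and a non-empty open set $\mathcal O\subset C^{2+\alpha}$ of initial slopes, with the following properties. They hold for Eq. (1), and for every model (2) with these limiting coefficients once $f$ is small enough.*

*(i) Solutions starting in $\mathcal O$ exist and remain bounded for all $t\ge0$. A complex amplitude $Z[m]$, which is continuous and invariant under translations, stays in $1/2<|Z|<2$ and turns around the origin forever. The duration of a turn is bounded above and below.*

*(ii) Let $Z_k$ be the value of $Z$ at any time when it meets the negative real axis at the end of the $k$th turn. There are numbers $z_-<z_+$ such that, for every sequence $s_1,s_2,\dots$ of zeros and ones, some solution starting in $\mathcal O$ has $|Z_{2k}|<z_-$ whenever $s_k=0$, and $|Z_{2k}|>z_+$ whenever $s_k=1$.*

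*Moreover, Eq. (1) has a non-stationary time-periodic solution.*

The condition $A'(0)>0$ means that the flat front is unstable at long wavelength. Property (ii) gives $2^n$ distinguishable trajectories in a time $O(n)$, hence positive topological entropy. The periodic solution excludes any functional which decreases strictly along non-stationary solutions.

The usual routes to such behavior are closed. The spectrum of the flat front, $A'k^2-BC'k^4$, is real. Furthermore, no periodic pattern can drift. To see this, call $j$ the bracket in Eq. (1), and introduce the pseudo-density of Ref. [6], defined by $\varrho'=C'/B$ and $\varrho(0)=0$. Then $\int j\,\partial_x\varrho(m)\,dx=0$. A wave of speed $s$ has $\partial_xj=sm$, so that $s\int m\varrho(m)\,dx=0$, and $s=0$ unless $m\equiv0$.

We shall instead work near a pattern of finite amplitude. We construct in turn a chaotic map, a five-dimensional flow which realizes it, and coefficients for which Eq. (1) follows this flow. Several ideas are borrowed: point masses from the theory of loaded strings [10], a fold produced by a grazing orbit [11], and the stretching of paths [12]. Fiedler and Poláčik [13] used a related strategy, designing first a spectrum and then a nonlinearity, for a nonlocal and inhomogeneous equation.

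Let us start with the map. For $r<1/2$, let $\zeta(\tau)$ solve

$$\zeta'=-\tau+\zeta_+,\qquad \zeta=r-\tau^2/2\ \text{ for large negative }\tau, \tag{3}$$

where $\zeta_+=\max(\zeta,0)$, and set $\Theta(r)=\int\zeta_+\,d\tau$. For $r\le0$ we have $\Theta=0$. For $0<r<1/2$, $\zeta$ is positive between $-\tau_0=-\sqrt{2r}$ and some $\tau_1>0$, where it equals $1+\tau-(1-\tau_0)e^{\tau+\tau_0}$. Hence

$$(1+\tau_1)e^{-\tau_1}=(1-\tau_0)e^{\tau_0},\qquad \Theta=\tau_1^2/2-r.$$

Thus $\Theta$ is continuous and non-negative, and it diverges as $r\to1/2$. We define

$$q(r)=r+\theta-\tfrac{13}{112}\,\Theta(r).$$

The maximum of $q$ is reached at a point $r_0\in[0,1/2)$ independent of $\theta$. We choose $\theta\in(0,1/2)$ so that $r_1=q(r_0)$ is just below $1/2$. Then $q(r_1)$ and $q^2(r_1)\le q(r_1)+\theta$ are both smaller than $r_0$. Hence $q(r_2)=r_0$ for some $r_2\in(r_0,r_1)$, and

$$q^2(r_0)<r_0,\qquad q^2(r_2)=r_1,\qquad q^2(r_1)<r_0 .$$

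Set $I_0=[r_0,r_2-d]$ and $I_1=[r_2+d,r_1-d']$, with first $d'$ and then $d$ small. Let $\hat I$ be the convex hull of $I_0\cup I_1$. Then:

(a) $q^2$ sends the two ends of each $I_s$ strictly to opposite sides of $\hat I$.

Next take $I=[r_-,r_+]$, with $r_1<r_+<1/2$, and with $r_-$ negative and below the minimum of $q$ on $[0,r_+]$. Then:

(b) $q$ maps $I$ into its interior.

We fix $\beta>0$ such that (a) and (b) survive an error of at most $2\beta$ at each iteration.

We now realize $q$ by the system

$$\mu_i\dot X_i=-(KX)_i+\Phi(X_1)\,\delta_{i1},\qquad
K=\begin{pmatrix}K_{11}&-4&1&0&0\\-21&6&-4&1&0\\1&-4&6&-4&1\\0&1&-4&6&-4\\0&0&1&-4&2/11\end{pmatrix}, \tag{4}$$

with $\mu=(1,2000,1,\mu_4,1)$. Let $N=-\mathrm{diag}(\mu)^{-1}K$. We first take $K_{11}=4$ and $1/\mu_4=0$, so that the fourth row of $N$ vanishes. Deleting the fourth row and column of $s\,\mathrm{diag}(\mu)+K$ leaves a determinant $\chi(s)$ given by

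$$\begin{aligned}11\chi&=(11s^2+68s+1)(2000s^2+8006s-60)+(11s+2)(30-2016s)\\&=s\,(22000s^3+224066s^2+523572s+224).\end{aligned}$$

The cubic satisfies the Routh–Hurwitz condition. Therefore $N$ has a double eigenvalue $0$ and three stable eigenvalues. Let $P_c$ be the spectral projection on the two critical eigenvalues. Its entry $P=(P_c)_{11}$ is the residue of $[(s-N)^{-1}]_{11}$ at $0$. The $(1,1)$ cofactor in $\chi$ equals $-26/11$ at $s=0$, so that

$$P=-\frac{26}{224}=-\frac{13}{112}. \tag{5}$$

This negative sign is what will fold the return map.

The sum of the critical eigenvalues is a smooth function of $(K_{11},1/\mu_4)$, and its derivative in $K_{11}$ is $-P\ne0$. For large $\mu_4$, it therefore vanishes for some $K_{11}$ close to $4$. Since $\det K=38626/11>0$ at $K_{11}=4$, the product of the critical eigenvalues is positive. They are thus $\pm i\omega$, and $\omega\to0$ and $P\to-13/112$ as $\mu_4\to\infty$.

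Given a small $\eta$, a further change of $K_{11}$ by $O(\eta^2)$ brings them to the form $\omega(\gamma\pm i)$ with $2\pi\gamma=\eta^2\theta$. We use as coordinates the stable part $X_s=X-P_cX$ and the linear form $Z$ defined by

$$\mathrm{Re}\,Z=(P_cX)_1,\qquad Z\circ N=\omega(\gamma+i)Z .$$

We define $r$ by $\mathrm{Re}\,Z=-1-\eta^2r$, and introduce the convex box

$$D_1=\{r\in I,\ |\mathrm{Im}\,Z|\le\eta^2,\ |X_s|\le\eta^2\}.$$

**Lemma 2.** *For $\mu_4$ large and then $\eta$ small, there is a smooth non-decreasing $\Phi$, zero on $(-\infty,0]$ and constant for large arguments, with the following property. Each orbit of (4) starting in $D_1$ makes one turn with $|Z|$ close to $1$. It then crosses the negative real $Z$ axis transversally, at an interior point of $D_1$ whose coordinate $r'$ obeys $|r'-q(r)|<\beta$.*

To prove this, we measure time in units of $1/\omega$, start at $t=-\pi$, and first take

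$$\Phi=\omega\,\eta^{-1}\big(X_1-1-\eta^2\theta/2\big)_+ .$$

Over half a turn, the linear flow multiplies $|X_s|$ by at most a factor $\kappa$, which tends to $0$ as $\mu_4\to\infty$. Along the linear flow $X_1=\cos t+O(\eta^2)$, so $\Phi$ acts only for $t=O(\eta)$. There we put $t=\eta\tau$ and $X_1=1+\eta^2(\theta/2+\zeta)$.

Before $\Phi$ acts, $\zeta=r+y-\tau^2/2+O(\eta)$, where $y$ comes from $X_s$ and $|y|\le\kappa$. On bounded intervals of $\tau$, Gronwall's inequality shows that $X$ differs from the linear solution by $O(\eta^2)$. Hence $\zeta'=-\tau+\zeta_++O(\eta)$, which is Eq. (3) in the limit. The passage therefore displaces $X$ by $\eta^2\Theta(r+y)\,\mathbf e_1+o(\eta^2)$, and changes $|Z|$ by $\eta^2P\,\Theta(r+y)+o(\eta^2)$. The remaining half turn is linear, and we find

$$r'=r+\theta+P\,\Theta(r+y)+o(1),\qquad |X_s'|\le\eta^2\big(O(\kappa)+o(1)\big).$$

Here $o(1)$ refers to $\eta\to0$, and the constant in $O(\kappa)$ does not depend on $\mu_4$. By (5) and (b), the conclusion holds for large $\mu_4$ and small $\eta$. Since it consists of strict inequalities, it persists when $\Phi$ is smoothed, and made constant beyond the range explored. This proves Lemma 2. We now return to the original time unit.

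Let us next show that (4) describes a front whose slope varies only at a few points. We set

$$k_0=\frac{39-K_{11}}{36},\quad k_1=\frac{53}{22},\quad x_1=\frac{\pi}{4k_0},\quad x_{i+1}=x_i+\mu_i,\quad \ell=x_6+\frac{\pi}{4k_1}.$$

We choose a smooth, odd, $2\ell$-periodic function $\psi$, positive on $(0,\ell)$, such that

- $\psi=\sqrt2\sin k_0x$ on $[0,x_1]$, and $\psi=\sqrt2\sin k_1(\ell-x)$ on $[x_6,\ell]$;
- $\psi(x_i)=1$ and $\int_{x_i}^{x_{i+1}}\psi^{-2}dx=1$;
- $\psi'(x_4)=0$ and $\psi''(x_4)<0$.

Let $L=\partial_{xx}-\psi''/\psi$. Let $\sigma$ be the even continuous function equal to $1/18$ on $[0,x_1]$ and to $1$ on $[x_2,\ell]$, with $\sigma'\psi^2$ constant in between. Finally, we define $F$ by

$$F\Big(\sqrt2\,s+\frac{\Phi(s/18)}{\sqrt2\,k_0}\Big)=\sqrt2\,\Phi(s/18). \tag{6}$$

Then $F$ is smooth and vanishes on $(-\infty,0]$. Its derivative has compact support, and $0\le F'\le\max F'<2k_0$.

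Consider the problem

$$\partial_x\xi=av,\qquad \partial_t\xi=-\partial_xw,\qquad cw=Lv+F(v(0))\,\delta_0, \tag{7}$$

with the point masses $c=c_*=\sum_{i=1}^6(\delta_{x_i}+\delta_{-x_i})$ and $a=a_*=\sigma c_*$. Here $v$ and $w$ are continuous, and $\xi$ belongs to the space $\mathcal S$ of zero-mean step functions with jumps at $\pm x_i$. The even and odd parts of $v$ decouple.

On $(0,\ell)$ we have $Lv=\psi^{-1}\partial_xp$, with $p=\psi^2\partial_x(v/\psi)$. Thus $p$ takes constant values $p_0,\dots,p_6$ on the successive intervals, and $w$ is piecewise linear. Writing $v_i=v(x_i)$ and $w_i=w(x_i)$, we have

$$p_i=v_{i+1}-v_i\quad(1\le i\le5),\qquad w_i=p_i-p_{i-1}\quad(1\le i\le 6).$$

For even $v$, let $X_i$ be the value of $\xi$ on $(x_i,x_{i+1})$. Then $v_1=18X_1$, $v_i=X_i-X_{i-1}$ for $2\le i\le5$, and $v_6=-X_5$. On $[0,x_1]$,

$$v=v(0)\cos k_0x-\frac{F(v(0))}{2k_0}\sin k_0x .$$

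With (6), this gives $p_0=-2k_0v_1-\Phi(X_1)$. Similarly $p_6=2k_1v_6$. The equations $\mu_i\dot X_i=w_i-w_{i+1}=-(p_{i+1}-2p_i+p_{i-1})$ are then exactly (4).

For odd $v$, we have $p_0=p_6=0$ and $w(0)=w(\ell)=0$. This gives

$$\dot v=-\mathrm{diag}(\sigma(x_i))^{-1}\Delta_D\Delta_N\,v,$$

where $\Delta_D$ and $\Delta_N$ are non-negative tridiagonal Laplacians, with Dirichlet and Neumann ends respectively. After conjugation by alternating signs, the three factors are totally non-negative. So is their product, whose eigenvalues are therefore real and non-negative [10]. The kernel consists of the constant vector $\mathbf 1$. It carries no Jordan block, because $\Delta_D^{-1}\mathrm{diag}(\sigma(x_i))\mathbf 1$ has positive entries and cannot lie in the range of $\Delta_N$.

The odd part thus decays, apart from one neutral mode. This mode is $\xi=m_*$, where $m_*\in\mathcal S$ is defined by $m_*'=-a_*\psi$. It will correspond to translations.

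We now construct the coefficients of Eq. (1). Let $c=c_\varepsilon$ be smooth, positive, even, and constant near $0$ and $\ell$, with $c_\varepsilon\to c_*$ weakly as measures when $\varepsilon\to0$. In a fixed neighborhood of $x_4$, we take it non-decreasing before $x_4$ and non-increasing after. Let $\sigma_\varepsilon$ be smooth, positive and even, equal to $\sigma$ near $0$ and $\ell$, with $\sigma_\varepsilon\to\sigma$ in $H^1$. We put $a=a_\varepsilon=\sigma_\varepsilon c_\varepsilon$.

Define zero-mean even functions $u_0$ and $m_0$ by $u_0'=-\psi$ and $m_0'=-a\psi$, and set

$$C(m_0)=u_0,\qquad B(m_0)=1/c,\qquad A_0(m_0)=\psi'/c .$$

These relations define smooth functions on the range of $m_0$, since $m_0$ is strictly monotone on $(0,\ell)$ and the three functions are affine near its extreme values. We extend them to the real line, keeping $B>0$ and $C'>0$. With $A=A_0$, the slope $m_0$ is steady, and the bracket in Eq. (1) has the linearization $U\mapsto c^{-1}L(U/a)$.

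The flat front is unstable. Indeed $m_0\to m_*$ in $L^2$, and for large $\mu_4$ the zero-mean step function $m_*$ changes sign at $x_4$. For small $\varepsilon$, the zero of $m_0$ is thus close to $x_4$. There $(\psi'/c)'<0$ and $m_0'<0$, so that $A_0'(0)>0$.

The nonlinearity $F$ is produced by modifying $A_0$ just above the largest slope:

$$A=A_0+A_\lambda,\qquad A_\lambda(m)=\frac{\lambda^{1/2}}{c(0)}\,G\Big(\frac{m-m_0(0)}{\lambda\,a(0)}\Big),$$

where $\lambda$ is small and, with $b=\psi'(0)/2$,

$$G(s)=\frac{\sqrt b}{\pi}\int_0^\infty F'(s-z)\,\frac{dz}{\sqrt z}.$$

The function $G$ is smooth, bounded and Lipschitz, and vanishes for $s\le0$. Abel's inversion formula gives

$$\int_{-\infty}^{\infty}G(s-by^2)\,dy=F(s). \tag{8}$$

We write $U=m-m_0=\lambda av=\lambda\,\partial_x\xi$, with $\xi$ of zero mean. The $L^2$ norm is denoted by $\|\cdot\|$, and the $W_8^{3/2}$ norm by $\|\cdot\|_*$. From now on, $o(1)$ means that $\lambda\to0$ first and $\varepsilon\to0$ afterwards.

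**Lemma 3.** *Fix $T>1$ and a bounded subset of $\mathcal S$. Let $\bar\xi$ solve the point-mass problem (7) with initial value in this subset. Suppose that $\|\xi(0)-\bar\xi(0)\|\le\rho\le1$ and $\|U(0)\|_*\le\lambda^{33/64}$. Then the solution of Eq. (1) exists on $[0,T]$, and*

$$\|\xi(t)-\bar\xi(t)\|\le\Gamma\rho+o(1),$$

*with $\Gamma$ independent of $\rho,\varepsilon,\lambda$. For $1\le t\le T$, moreover, $\mathrm{dist}_{L^2}(\xi(t),\mathcal S)=o(1)$ and $\|U(t)\|_*=o(\lambda^{33/64})$. All estimates are uniform in the data.*

We first treat the limit $\lambda\to0$, allowing the constants in $\lesssim$ to depend on $\varepsilon$. Equation (1) reads

$$\partial_tU=-\partial_{xx}\big[c^{-1}L(U/a)+R+A_\lambda(m)\big],$$

where $|R|\lesssim\|U\|_{C^1}(|U|+|U_x|+|U_{xx}|)$ for small $U$. Let $\mathcal N=\sup_t\|U\|_*+\|U\|_{L^8_tW^2_8}$. The $L^p$ estimate gives

$$\mathcal N\lesssim\|U(0)\|_*+\mathcal N^2+\|A_\lambda(m)\|_{L^8}.$$

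As long as $\mathcal N\le\lambda^{1/2}$, the term $A_\lambda(m)$ is supported in $|x|\lesssim\lambda^{1/4}$, so its $L^8$ norm is $\lesssim\lambda^{17/32}$. By continuity in time, the solution therefore exists on $[0,T]$, with

$$\mathcal N\lesssim\lambda^{33/64},\qquad \|R\|_{L^8}\lesssim\lambda^{33/32}. \tag{9}$$

Since the homogeneous linear equation is smoothing, we also have, for $t\ge1$,

$$\|U(t)\|_*\lesssim\|U(0)\|_{H^{-1}}+\lambda^{17/32}\lesssim\lambda^{17/32}.$$

This is the last claim of the lemma.

Let $\lambda w$ be the bracket in Eq. (1). Then $\partial_t\xi=-\partial_xw$, and $cw=Lv+S+cR/\lambda$ with $S=cA_\lambda(m)/\lambda$. For $|x|\lesssim\lambda^{1/4}$, $a$ and $c$ are constant. Putting $x=\lambda^{1/2}y$ and using (9), we find in this region

$$S\,dx=G\big(v(0)-by^2+O(\lambda^{1/64}|y|)\big)\,dy .$$

Both this density and $G(v(0)-by^2)$ vanish unless $y^2\lesssim1+|v(0)|$, which in turn implies $|x|\lesssim\lambda^{1/4}$. Their $L^1(dy)$ distance is thus $\lesssim\lambda^{1/64}(1+|v(0)|)$. A test function of unit $H^1$ norm varies by $\lesssim\lambda^{1/8}$ over this region. By (8), we conclude that

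$$\|S-F(v(0))\delta_0\|_{H^{-1}}\lesssim\lambda^{1/64}\big(1+|v(0)|\big). \tag{10}$$

Hence $\xi$ solves (7) with the smooth weights $a_\varepsilon$ and $c_\varepsilon$, up to the errors (10) and $cR/\lambda$. The latter tends to zero in $L^2_{t,x}$.

The limit $\varepsilon\to0$ relies on the quadratic form

$$Q(e)=\int\Big[(\sigma e)_xe_x+\sigma\frac{\psi''}{\psi}e^2\Big]dx-(\max F')\,\sigma(0)\,e(0)^2 .$$

This form is positive definite on the functions which vanish at all the points $\pm x_i$, as we check interval by interval.

- On $(x_i,x_{i+1})$ and its mirror image, put $e=\psi g$. The contribution is $\int(\sigma\psi^2g_x^2+\sigma'\psi^2gg_x)\,dx$. The second term integrates to zero, because $\sigma'\psi^2$ is constant.
- On $(-x_1,x_1)$, $\sigma$ is constant. The form $\int(e_x^2-k_0^2e^2)\,dx$ is positive definite and at least $2k_0\cot(k_0x_1)\,e(0)^2=2k_0e(0)^2$, while $\max F'<2k_0$.
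- On the interval around $\ell$, positivity follows from $k_1(\ell-x_6)=\pi/4$.

Since $Q$ is a compact perturbation of a coercive form, there are positive constants $\gamma_1,\gamma_2$ such that

$$Q(e)\ge\gamma_1\|e\|_{H^1}^2-\gamma_2\sum_{i,\pm}e(\pm x_i)^2. \tag{11}$$

Replacing $\sigma$ by $\sigma_\varepsilon$ changes $Q$ by $o(1)\|e\|^2_{H^1}$.

Let $(\bar\xi,\bar v,\bar w)$ be the point-mass solution. Subtract from $\bar v$ a function of time so that the result $\bar v_\varepsilon$ obeys $\int a_\varepsilon\bar v_\varepsilon\,dx=0$, and let $\bar\xi_\varepsilon$ be the zero-mean primitive of $a_\varepsilon\bar v_\varepsilon$. Weak convergence of measures implies convergence in $H^{-1}$. Therefore $\bar\xi_\varepsilon\to\bar\xi$ in $C^1_tL^2$. Moreover, $(\bar\xi_\varepsilon,\bar v_\varepsilon,\bar w)$ solves (7) with the smooth weights, up to errors $o(1)$ in $L^2$ for the second equation and in $H^{-1}$ for the third.

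Put $E=\xi-\bar\xi_\varepsilon$ and $e=v-\bar v_\varepsilon$, so that $E_x=a_\varepsilon e$. Testing this identity against a fixed bump function around each point $\pm x_i$ gives

$$|e(\pm x_i)|\le\mathrm{const}\,\|E\|+o(1)\|e\|_{H^1}.$$

On the other hand,

$$\tfrac12\tfrac{d}{dt}\|E\|^2=\int\sigma_\varepsilon e\,c_\varepsilon(w-\bar w)\,dx+o(1)\|E\| .$$

We insert the equations for $c_\varepsilon w$ and $c_\varepsilon\bar w$, and use (9)–(11). This yields

$$\frac{d}{dt}\|E\|^2+\gamma_1\|e\|_{H^1}^2\le\gamma_3\|E\|^2+n(t),\qquad \int_0^Tn\,dt=o(1), \tag{12}$$

with $\gamma_3$ independent of $\varepsilon$ and $\lambda$. Gronwall's inequality proves the first estimate of the lemma.

Inequality (12) also bounds $\int_0^1\|v\|^2_{H^1}dt$. Hence $v$ is uniformly bounded at some time $t_1\le1$. At that time, $\partial_x\xi=a_\varepsilon v$ is concentrated near the points $\pm x_i$, so $\xi(t_1)$ is within $o(1)$ of $\mathcal S$. We apply (12) again, from $t_1$, with the point-mass solution starting at the nearest element of $\mathcal S$. This keeps $\xi$ within $o(1)$ of $\mathcal S$ up to time $T$, and completes the proof of Lemma 3.

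We can now prove the theorem. Translations are removed by the condition

$$\int\xi\cos(\pi x/\ell)\,dx=0, \tag{13}$$

which fixes the phase of the first Fourier mode of $m$. It defines a subspace $\mathcal S_0\subset\mathcal S$. This subspace is complementary to the neutral mode $m_*$, because $m_*$ is non-increasing and non-constant on $(0,\ell)$. Let $\mathsf P$ be the orthogonal projection on $\mathcal S_0$.

Modulo $m_*$, the flow of the odd part of $v$ is a strict contraction in a suitable norm. Let $D\subset\mathcal S_0$ be the product of $D_1$ with the unit ball of this norm. Define $\bar\Pi$ on $D$ by following (7) for the return time of Lemma 2, and projecting on $\mathcal S_0$ along $m_*$. The return time is continuous and larger than $1$, and $\bar\Pi$ maps $D$ into its interior.

Let $\mathcal D$ be the closed convex set of slopes which obey (13) and

$$\mathsf P\xi\in D,\qquad\|\xi-\mathsf P\xi\|\le\rho,\qquad\|U\|_*\le\lambda^{33/64}.$$

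For $m\in\mathcal D$, we follow Eq. (1) for the return time of $\mathsf P\xi$, and then translate so as to restore (13). This defines a continuous map $\Pi$, which is compact by parabolic smoothing. The translation has the form $\lambda\vartheta$ with $\vartheta$ bounded. It changes $\xi$ by $\vartheta m_*+o(1)$ in $L^2$, and $\|U\|_*$ by $O(\lambda)$.

By Lemma 3, the new $\mathsf P\xi$ is within $O(\rho)+o(1)$ of $\bar\Pi(\mathsf P\xi)$, and the new $\xi-\mathsf P\xi$ is $o(1)$. We choose $\rho$, then $\varepsilon$, then $\lambda$ small enough. Then $\Pi$ maps $\mathcal D$ into itself, with a margin in each inequality, and

$$|r(\Pi m)-q(r(m))|<2\beta\quad\text{with a margin.} \tag{14}$$

Here $r$ and $Z$ are evaluated on $\mathsf P\xi$, after the translation which enforces (13). The set $\mathcal D$ has interior points relative to (13), with any value of $r$ inside $I$. They are obtained by smoothing interior points of $D$, since $\|U\|_*=O(\lambda)$ for a fixed smooth $\xi$.

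Property (i) follows by iterating $\Pi$, since during each turn $Z$ remains close to an orbit of Lemma 2. For $\mathcal O$ we take the translates of the interior points of $\mathcal D$, subject to a bound in $C^{2+\alpha}$ specified below.

For (ii), take a segment of smooth interior points of $\mathcal D$ along which $r$ crosses $\hat I$. Any path in $\mathcal D$ which crosses $\hat I$ contains, for each $s$, a subpath along which $r$ stays in $I_s$ and joins its two ends. By (a) and (14), the image of this subpath under $\Pi^2$ crosses $\hat I$ again. Induction gives nested compact subsegments. A common point satisfies $r(\Pi^{2k}m)\in I_{s_k}$ for all $k\ge1$.

The crossings in Lemma 2 are transversal, so $|Z_k|=1+\eta^2r(\Pi^km)+O(\rho)+o(1)$. For small $\rho$, property (ii) thus holds with $z_\pm=1+\eta^2(r_2\pm d/2)$.

Equation (1) preserves even slopes, for which no translation is needed. Schauder's theorem gives a fixed point of $\Pi$ among the even slopes of $\mathcal D$. This is a time-periodic solution along which $Z$ makes one turn.

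It remains to treat $f>0$, with all other parameters now fixed. By smoothing, $\Pi(\mathcal D)$ is bounded in $C^3$. We may therefore add to the definition of $\mathcal D$ a large bound on $\|m\|_{C^{2+\alpha}}$, which the above segment and $\Pi(\mathcal D)$ satisfy with a margin. By (9) and the Schauder estimates, the solutions starting in this set obey the hypothesis of Lemma 1. The map $\Pi$ built from Eq. (2) then differs from the previous one by less than all the margins once $f$ is small. It is continuous, maps the set into itself, and obeys (14). The proofs of (i) and (ii) apply unchanged, and the theorem is proved.

Let us indicate the limits of this result. The coefficients were designed for the proof, and we do not claim that a known material has them. They lack the $h\to-h$ symmetry. The box contains one period of the pattern, so the phase stability analysis of Ref. [3] is not contradicted. The oscillations are small compared with the pattern which carries them. They occur for an open set of initial data, but we have not shown that a typical one among these solutions is chaotic. Finally, Lemma 1 covers fourth-order models, and not energies which depend on higher derivatives.

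To conclude, the conservation law decides whether highly nonlinear dynamics must relax. The non-conserved equation of Ref. [2] always has a Lyapunov functional. The conserved one, in spite of its reflection symmetry and of the simple structure of its steady states, can oscillate forever and can be chaotic. This behavior is inherited by the driven front: an arbitrarily weak drive $f$, applied to a stable gradient flow, can sustain chaotic motion with slopes of order one, on lengths of order $f^{-1/2}$ and times of order $f^{-2}$.
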